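\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic cones and non-negative Ollivier curvature on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an unweighted graph of bounded degree and non-negative Ollivier curvature with uncountably many asymptotic cones. They are exactly the regions of the $\ell^1$ plane bounded by a curve with slopes between one and two. The graph has quadratic volume growth and a harmonic function of constant gradient, yet it has an asymptotic cone which is not a metric cone and does not split off a line. The proof rests on a new class of non-negatively curved weighted graphs and on a method for removing the weights.
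\end{abstract}

\section{Introduction}

How much of the theory of non-negative Ricci curvature carries over to graphs? For Ollivier's curvature \cite{O}, the first analytic answer was the Liouville theorem of Jost, M\"unch and Rose \cite{JMR}. M\"unch then proved gradient decay \cite{M}, and Salez ruled out expanders \cite{S}. For unweighted graphs of bounded degree, we now also have polynomial volume growth \cite{BCH1,DLZ} with the sharp exponent \cite{Z}, finite dimensionality of harmonic functions of polynomial growth \cite{BCH2}, and volume doubling in the absence of triangles \cite{BC}.

After volume growth, the natural question is what such a graph looks like from far away. On a manifold with non-negative Ricci curvature, there are two basic theorems on this. Under Euclidean volume growth, every asymptotic cone is a metric cone \cite{CC}. In the presence of a non-constant harmonic function of linear growth, every asymptotic cone splits off a line \cite{CCM}, which is an asymptotic version of the splitting theorem \cite{CG}. The cones need not be unique \cite{P,CN}.

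One might expect unweighted graphs of bounded degree to be more rigid than manifolds. Their curvature takes finitely many values, so there is no room for the slow deformations used in \cite{P,CN}. Moreover, the vertex-transitive ones are quasi-isometric to $\Z^k$ by work of Brena, Hutchcroft and M\"unch \cite{BHM} and of Brena and Bru\`e \cite{BB}.

We show that this expectation is wrong. A single unweighted graph of bounded degree and non-negative curvature can have an infinite-dimensional family of asymptotic cones, with essentially arbitrary curved boundaries. For this graph, the conclusions of both \cite{CC} and \cite{CCM} fail. It is easy to see that a line alone does not force a splitting, as the quadrant of $\Z^2$ shows. In our example, however, every vertex lies on a line along which one and the same harmonic function grows at unit speed. To our knowledge, no such graph with more than one asymptotic cone was known before.

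The construction also contributes to a second question from \cite{JMR}, that of finding infinite graphs of non-negative curvature. We cut a convex region into cells along a non-uniform grid and let the walk cross each face at the rate area over volume. The curvature stays non-negative however irregular the grid is. To pass to the simple random walk, we replace the vertices by nearly complete graphs and the edges by quasirandom bipartite graphs. The first step uses the principle that order preservation and conservation imply $\ell^1$ contraction, see \cite{CT}. The second uses standard arguments on quasirandom graphs, see \cite{CGW}.

These results stop short of a structure theory. Our examples are quasi-isometric to convex polyhedra, and we do not decide whether a statement of this kind holds in general. Nor do we address volume doubling.

\subsection{Setup and notation}

We use the notation of \cite{JMR}. A weighted graph $G=(V,w,m)$ has symmetric edge weights $w\geq 0$, vanishing on the diagonal, and a vertex measure $m>0$. We write $x\sim y$ if $w(x,y)>0$. All graphs are connected and locally finite. We put
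\[
q(x,y):=\frac{w(x,y)}{m(x)},\qquad \Deg(x):=\sum_y q(x,y),\qquad \Delta f(x):=\sum_y q(x,y)(f(y)-f(x)),
\]
as well as $\Deg_{\max}:=\sup\Deg$ and $q_{\min}:=\inf_{x\sim y}q(x,y)$. Balls $B_r(x)$ refer to the combinatorial distance $d$, and $\|\nabla f\|_\infty:=\sup_{x\sim y}|f(x)-f(y)|$.

A \emph{transport plan} for an edge $x\sim y$ is a map $\rho:B_1(x)\times B_1(y)\to[0,\infty)$ with
\[
\sum_{p'}\rho(p,p')=q(x,p)\quad\mbox{for }p\sim x,\qquad\qquad \sum_{p}\rho(p,p')=q(y,p')\quad\mbox{for }p'\sim y.
\]
For our purposes, the following formula can serve as the definition of the Ollivier curvature $\kappa$.

\begin{proposition}[{See \cite[Proposition~2.4]{MW}}]\label{pro:transport}
For $x\sim y$, we have
\[
\kappa(x,y)=\sup_\rho\sum_{p,p'}\rho(p,p')\big(1-d(p,p')\big),
\]
where $\rho$ runs over all transport plans.
\end{proposition}

If $\kappa\geq0$ on all edges, then $\kappa\geq 0$ on all pairs of distinct vertices.

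A simple unweighted graph $H$ is regarded as a weighted graph with $w\in\{0,1\}$ and $m=\deg$. Then $\kappa$ is the curvature of Lin, Lu and Yau \cite{LLY}. Let $P(u,\cdot)$ be the uniform distribution on the set $N(u)$ of neighbors of $u$, and let $W_1$ be the Wasserstein distance. We will verify the condition
\begin{equation}\label{eq:W}
W_1\big(P(u,\cdot),P(u',\cdot)\big)\leq 1\qquad\mbox{for all }u\sim u'.
\end{equation}
It says that the non-lazy walk has non-negative curvature in the original sense of \cite{O}. It implies the same for every lazy walk, and it implies $\kappa\geq0$.

An \emph{asymptotic cone} of a graph is a pointed Gromov--Hausdorff limit of $(V,d/r_j,o)$, where $o$ is a fixed vertex and $r_j\to\infty$. For an integer $M\geq 2$, let $\Psi_M$ be the set of all $\psi:\R\to\R$ with $\psi(0)=0$ and
\[
t-s\leq \psi(t)-\psi(s)\leq M(t-s)\qquad\mbox{for all }s<t.
\]
This set is compact and metrizable in the topology of locally uniform convergence. Subsets of $\R^n$ always carry the $\ell^1$ distance and, where needed, the base point $0$. For $\psi\in\Psi_2$, we write
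\[
\Omega_\psi:=\{\xi\in\R^2:\xi_1\geq\psi(\xi_2)\}.
\]

\section{Asymptotic cones and non-negative Ollivier curvature}

The following is the main result of the paper.

\begin{theorem}\label{thm:main}
There is a simple unweighted graph $H$ of bounded degree with the following properties.
\begin{itemize}
\item $H$ satisfies \eqref{eq:W}. In particular, $\kappa\geq 0$.
\item There is $C$ such that $r^2/C\leq|B_r(u)|\leq Cr^2$ for all vertices $u$ and all $r\geq1$.
\item There is a harmonic function $h$ with $\|\nabla h\|_\infty=1$ such that every vertex lies on a two-sided infinite path along which $h$ increases by one in each step.
\item The asymptotic cones of $H$ are exactly the spaces $\Omega_\psi$ with $\psi\in\Psi_2$.
\end{itemize}
\end{theorem}

We first build a weighted subgraph of $\Z^2$ with these properties, and then we remove the weights. The second step needs transport plans which leave little mass in place. They are provided by the next lemma, which refines the curvature criterion for lattices in \cite[Section~3.2]{JMR}.

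Suppose that $V\subset\Z^n$, and that $x,y\in V$ are adjacent if and only if $\|x-y\|_1=1$. We write $q_j^\pm(x):=q(x,x\pm e_j)$, which is zero if $x\pm e_j\notin V$. Consider the conditions
\begin{align}
&\sum_j q_j^+(x)=\sum_j q_j^-(x)=:Q(x)&&\mbox{for all }x\in V,\label{eq:balance}\\
&q_j^+(x)\leq q_j^+(x+e_i),\quad q_j^-(x)\geq q_j^-(x+e_i)&&\mbox{for all }i\neq j\mbox{ and }x,x+e_i\in V.\label{eq:monotone}
\end{align}
Condition \eqref{eq:balance} says that $x\mapsto x_1+\ldots+x_n$ is harmonic.

\begin{lemma}\label{lem:plan}
Assume \eqref{eq:balance} and \eqref{eq:monotone}. Let $x\sim y$ with $Q(x)\geq Q(y)$. Then there is a transport plan $\rho$ with $\sum\rho(p,p')(1-d(p,p'))\geq0$ such that
\[
\rho(y,y)=Q(x)-Q(y)\qquad\mbox{and}\qquad\rho(p,p)=0\quad\mbox{for }p\neq y.
\]
In particular, $\kappa\geq0$.
\end{lemma}

\begin{proof}
The assumptions are invariant under the reflection $x\mapsto-x$, so we may assume $y=x+e_i$. Put $z:=Q(x)-Q(y)$. For $j\neq i$, we place mass $q_j^+(x)$ on the pair $(x+e_j,y+e_j)$ and mass $q_j^-(y)$ on the pair $(x-e_j,y-e_j)$. By \eqref{eq:monotone}, this exceeds none of the prescribed marginals.

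In the first marginal, there remains mass $q(x,y)$ at $y$, and mass
\[
Q(x)-\big(Q(y)-q(y,x)\big)=q(y,x)+z
\]
in total at the points $x-e_1,\ldots,x-e_n$. In the second marginal, there remains mass $q(y,x)$ at $x$, and mass
\[
Q(y)-\big(Q(x)-q(x,y)\big)=q(x,y)-z
\]
in total at the points $y+e_1,\ldots,y+e_n$.

From $y$, we send mass $q(x,y)-z$ to the points $y+e_j$ and leave mass $z$ in place. From the points $x-e_j$, we send mass $q(y,x)$ to $x$ and mass $z$ to $y$. This is a transport plan, because the second marginal is not prescribed at $y$. Mass $z$ travels distance zero, mass $z$ travels distance at most two, and all other mass travels distance one. The claim on $\kappa$ follows from Proposition~\ref{pro:transport}.
\end{proof}

We now define the weighted graph. Let $(t_k)_{k\in\Z}$ be integers with $t_0=0$ and $t_{k+1}-t_k\in\{1,2\}$. The \emph{staircase graph} of this sequence has the vertex set
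\[
V:=\{(a,k)\in\Z^2:a\geq t_k\}.
\]
To $(a,k)$ we assign the cell $\big([a,a+1]\times[t_k,t_{k+1}]\big)\cap\{X_1\geq X_2\}$. We let $m$ be the area of the cell, and we let $w$ be the length of the common side of two cells. Each cell is a triangle $T$, a trapezoid $Z$, or a rectangle $R_1$ or $R_2$. The resulting rates are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|cccc|c}
\mbox{type}&\mbox{position}&m&q_1^+&q_1^-&q_2^+&q_2^-&Q\\ \hline
T&a=t_k&1/2&2&0&0&2&2\\
Z&a=t_k+1<t_{k+1}&3/2&4/3&2/3&0&2/3&4/3\\
R_1&a\geq t_{k+1}=t_k+1&1&1&1&1&1&2\\
R_2&a\geq t_{k+1}=t_k+2&2&1&1&1/2&1/2&3/2
\end{array}
\]

\begin{lemma}\label{lem:staircase}
Every staircase graph satisfies $d(x,y)=\|x-y\|_1$ as well as \eqref{eq:balance} and \eqref{eq:monotone}. Moreover, for all $x\sim y$,
\[
Q(x)-Q(y)\leq\frac56\,q(x,y)\min\left\{1,\sqrt{m(x)/m(y)}\right\}.
\]
\end{lemma}

\begin{proof}
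The set $V$ is closed under moving down, and its rows are half-lines. Hence any two vertices are joined by a shortest lattice path inside $V$. Condition \eqref{eq:balance} can be read off the table.

The types along a row are $T,R_1,R_1,\ldots$ or $T,Z,R_2,R_2,\ldots$. In both cases, $q_2^+$ is non-decreasing and $q_2^-$ is non-increasing. If $(a,k)$ and $(a,k+1)$ both belong to $V$, then $a\geq t_{k+1}$. So the lower vertex is a rectangle and has $q_1^\pm=1$, while all types have $q_1^+\geq1\geq q_1^-$. This proves \eqref{eq:monotone}.

For the last claim, we list all types of edges with $Q(x)>Q(y)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
(x,y)&(T,Z)&(T,R_2)&(R_1,Z)&(R_1,R_2)&(R_2,Z)\\ \hline
Q(x)-Q(y)&2/3&1/2&2/3&1/2&1/6\\
q(x,y)&2&2&1&1&1\mbox{ or }1/2\\
m(x)/m(y)&1/3&1/4&2/3&1/2&4/3
\end{array}
\]
The ratio of $Q(x)-Q(y)$ to $q(x,y)\min\{1,\sqrt{m(x)/m(y)}\}$ is largest in the third column. There it equals $\sqrt{2/3}<5/6$.
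\end{proof}

For removing the weights, we need quasirandom sets of exactly prescribed density. We write $\Z_L:=\Z/L\Z$.

\begin{lemma}\label{lem:sets}
Let $\Theta$ be a finite set of rational numbers in $(0,1)$ and let $\eps>0$. Then there are $L$ and sets $S_\theta=-S_\theta\subset\Z_L\setminus\{0\}$ with $|S_\theta|=\theta L$ such that for all $\theta,\theta'\in\Theta$,
\begin{itemize}
\item $|(S_\theta+s)\cap(S_{\theta'}+s')|\geq(\theta\theta'-\eps)L$ for all $s,s'\in\Z_L$,
\item if $A,A'\subset\Z_L$ both have at least $\eps L$ elements, then $a'-a\in S_\theta$ for some $a\in A$ and $a'\in A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be large and such that all $\theta L$ are even integers. We put each pair $\{g,-g\}$ with $g\neq-g$ into $S_\theta$ with probability $\theta$, independently for all pairs and all $\theta$. If $(\theta,s)\neq(\theta',s')$, then the size of $(S_\theta+s)\cap(S_{\theta'}+s')$ has mean $\theta\theta'L+O(1)$. A single choice changes this size by at most four. By the bounded differences inequality \cite{McD}, a deviation larger than $L^{2/3}$ has probability at most $2\exp(-cL^{1/3})$. The same holds for $|S_\theta|$.

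By a union bound, there is an outcome without any such deviation. After adding or removing $O(L^{2/3})$ pairs, we have $|S_\theta|=\theta L$ and
\[
|(S_\theta+s)\cap(S_{\theta'}+s')|=\theta\theta'L+O(L^{2/3})\qquad\mbox{whenever }(\theta,s)\neq(\theta',s').
\]
This gives the first claim, which is trivial for $(\theta,s)=(\theta',s')$.

For the second claim, let $f(s):=|A\cap(s+S_\theta)|$. The mean of $f$ is $\theta|A|$, and therefore
\[
\sum_s\big(f(s)-\theta|A|\big)^2=\sum_{a,b\in A}|(a+S_\theta)\cap(b+S_\theta)|-\theta^2|A|^2L=O(L^{8/3}).
\]
If $f$ vanished on $A'$, then the left hand side would be at least $\theta^2\eps^3L^3$. This is impossible for large $L$.
\end{proof}

The next proposition replaces a weighted graph by an unweighted one with the same geometry up to an additive error.

\begin{proposition}\label{pro:blowup}
Let $G=(V,w,m)$ be a graph with at least two vertices and boundedly many neighbors per vertex. Suppose that $w$ and $m$ take finitely many values, all rational. Let $\eta\in(0,1)$. Suppose that every edge can be written as $(x,y)$ in such a way that it has a transport plan $\rho$ with
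\begin{itemize}
\item $\sum\rho(p,p')(1-d(p,p'))\geq0$,
\item $\rho(p,p)=0$ for $p\neq y$,
\item $\rho(y,y)\leq(1-\eta)\,q(x,y)\min\{1,\sqrt{m(x)/m(y)}\}$.
\end{itemize}
Then there are a simple unweighted graph $H$ of bounded degree satisfying \eqref{eq:W}, a number $\Lambda>0$, and a map $\pi$ from $H$ onto $V$ whose fibers $F_p:=\pi^{-1}(p)$ have bounded size, such that for all vertices $u,u'$ of $H$,
\begin{align}
&d(\pi u,\pi u')\leq d_H(u,u')\leq\max\{d(\pi u,\pi u'),2\},\label{eq:dist}\\
&P(u,F_p)=q(\pi u,p)/\Lambda\qquad\mbox{for all }p\neq\pi u.\label{eq:lump}
\end{align}
\end{proposition}

\begin{proof}
We first choose the parameters. Let $\Lambda>2\Deg_{\max}$ and $K$ be large integers. We add loops to $G$ by setting
\[
\widehat w(p,p):=m(p)(\Lambda-\Deg(p)),\qquad \widehat w(p,p'):=w(p,p')\quad\mbox{for }p\neq p'.
\]
Then $\widehat P(p,p'):=\widehat w(p,p')/(\Lambda m(p))$ is a Markov kernel. For $p'\in B_1(p)$, let
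\[
b(p):=\big\lceil K\sqrt{m(p)}\,\big\rceil,\qquad\theta(p,p'):=\frac{K^2\,\widehat w(p,p')}{\Lambda\, b(p)b(p')}.
\]
We have $\theta(p,p)<1$. As $\Lambda,K\to\infty$, we have $\theta(p,p)\to1$ and $\theta(p,p')\to0$ for $p\sim p'$, and also $b(p)/K\to\sqrt{m(p)}$, all uniformly in $p$. So we can fix $\Lambda$ and $K$ such that the values of $\theta$ form a finite set $\Theta$ of rationals in $(0,1)$, and such that for all $x\sim y$,
\begin{equation}\label{eq:choice}
\theta(y,y)\min\left\{1,\frac{m(x)b(y)}{m(y)b(x)}\right\}\geq\left(1-\frac\eta3\right)\min\left\{1,\sqrt{\frac{m(x)}{m(y)}}\right\}.
\end{equation}
Put $\theta_0:=\min\Theta$, $\gamma:=\eta/2$ and $\delta:=\theta_0^2/2$. We apply Lemma~\ref{lem:sets} with
\[
\eps:=\min\{\eta\theta_0^2/6,\ \gamma^2\delta\theta_0\}.
\]

We now define $H$. The fiber over $p$ is $F_p:=\{p\}\times\Z_L\times\{1,\ldots,b(p)\}$, and
\[
(p,g,i)\sim(p',g',i')\qquad:\Longleftrightarrow\qquad p'\in B_1(p)\ \mbox{ and }\ g'-g\in S_{\theta(p,p')}.
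\]
This relation is symmetric, and it has no loops as $0\notin S_\theta$. A vertex $u\in F_p$ has exactly $\theta(p,p')|F_{p'}|$ neighbors in $F_{p'}$. Hence
\begin{equation}\label{eq:degree}
\deg(u)=\frac{LK^2m(p)}{b(p)}\qquad\mbox{and}\qquad P(u,F_{p'})=\widehat P(p,p'),
\end{equation}
which proves \eqref{eq:lump} and the degree bound. Lemma~\ref{lem:sets} gives two further properties.
\begin{itemize}
\item[(a)] If $\pi u,\pi u'\in B_1(p)$, then
\[
|N(u)\cap N(u')\cap F_p|\geq(1-\eta/6)\,\theta(\pi u,p)\,\theta(\pi u',p)\,|F_p|\geq\delta|F_p|.
\]
\item[(b)] If $p'\in B_1(p)$, and if $A\subset F_p$ and $A'\subset F_{p'}$ fill at least an $\eps$-fraction of their fibers, then there is an edge between $A$ and $A'$.
\end{itemize}
The first inequality in \eqref{eq:dist} is clear. The second follows from (a) if $d(\pi u,\pi u')\leq 2$. In general, we lift a shortest path from $\pi u$ to $\pi u'$ and use (a) for its last two steps.

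Next, we show how to move mass along edges of $H$. Let $p\in B_1(\pi u)$ and $p'\in B_1(\pi u')$ with $d(p,p')\leq1$. Let $\nu$ and $\nu'$ be probability measures on $N(u)\cap F_p$ and $N(u')\cap F_{p'}$. Suppose that their densities with respect to the uniform distributions on these two sets lie in $[\gamma,1/\gamma]$. We claim that
\begin{equation}\label{eq:claim}
\mbox{$\nu$ and $\nu'$ have a coupling which is supported on edges of $H$.}
\end{equation}
If not, then the weighted form of Hall's theorem gives sets $A\subset N(u)\cap F_p$ and $A'\subset N(u')\cap F_{p'}$ with no edge between them and with $\nu(A)+\nu'(A')>1$. Both sets are non-empty. By (a), the neighbors of a vertex of $A'$ have $\nu$-measure at least $\gamma\delta$. Thus $\nu(A)\leq1-\gamma\delta$, and so $\nu'(A')>\gamma\delta$. By symmetry, $\nu(A)>\gamma\delta$. It follows that
\[
|A|\geq\gamma^2\delta\,|N(u)\cap F_p|\geq\gamma^2\delta\theta_0|F_p|\geq\eps|F_p|,
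\]
and likewise for $A'$. This contradicts (b) and proves \eqref{eq:claim}.

It remains to prove \eqref{eq:W}. Let $u\sim u'$. If $\pi u=\pi u'$, then $P(u,\cdot)$ and $P(u',\cdot)$ give the same mass to every fiber. Applying \eqref{eq:claim} in each fiber gives a coupling of cost one.

Now let $\pi u=x$ and $\pi u'=y$, where the edge $(x,y)$ and the plan $\rho$ are as in the assumption. The mass of $\rho$ away from the pair $(x,y)$ is at most $\Deg(x)+\Deg(y)<\Lambda$. We redefine $\rho(x,y)$ so that the total mass becomes $\Lambda$. Then $\rho/\Lambda$ is a coupling of $\widehat P(x,\cdot)$ and $\widehat P(y,\cdot)$. Since $d(x,y)=1$, the first assumption on $\rho$ still holds, so this coupling has cost at most one. We will lift it to $H$ without changing any distance.

We start with the mass which has to stay in place. Let $\sigma$ give mass $\min\{1/\deg(u),1/\deg(u')\}$ to each vertex of $N(u)\cap N(u')\cap F_y$. By \eqref{eq:degree}, we have $\theta(x,y)|F_y|/\deg(u)=q(x,y)/\Lambda$. Together with (a) and \eqref{eq:choice}, this shows
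\begin{align*}
\sigma(F_y)&\geq\left(1-\frac\eta6\right)\frac{q(x,y)}{\Lambda}\,\theta(y,y)\min\left\{1,\frac{\deg(u)}{\deg(u')}\right\}\\
&\geq\left(1-\frac\eta2\right)\frac{q(x,y)}{\Lambda}\min\left\{1,\sqrt{\frac{m(x)}{m(y)}}\right\}.
\end{align*}
As $1-\eta\leq(1-\gamma)^2$, we get $\rho(y,y)/\Lambda=s\,\sigma(F_y)$ for some $s\in[0,1-\gamma]$. We leave the measure $s\sigma$ in place. The remaining measures
\[
\mu:=P(u,\cdot)-s\sigma\qquad\mbox{and}\qquad\mu':=P(u',\cdot)-s\sigma
\]
satisfy $\gamma P(u,\cdot)\leq\mu\leq P(u,\cdot)$ and $\gamma P(u',\cdot)\leq\mu'\leq P(u',\cdot)$. Their images under $\pi$ are the marginals of the off-diagonal part of $\rho/\Lambda$.

For each pair $p\neq p'$ with $\rho(p,p')>0$, we couple the conditional measures $\mu(\,\cdot\,|F_p)$ and $\mu'(\,\cdot\,|F_{p'})$. If $d(p,p')=1$, then we use \eqref{eq:claim}. If $d(p,p')\geq2$, then we use any coupling and apply \eqref{eq:dist}. In both cases the cost is $d(p,p')$. Adding these couplings with weights $\rho(p,p')/\Lambda$ gives
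\[
W_1\big(P(u,\cdot),P(u',\cdot)\big)\leq\frac1\Lambda\sum_{p,p'}\rho(p,p')\,d(p,p')\leq1,
\]
as desired.
\end{proof}

Finally, we need a grid which imitates every profile at some scale. Given a sequence $(t_k)_{k\in\Z}$ with $t_0=0$ and gaps in $\{1,\ldots,M\}$, let $\tau\in\Psi_M$ be its piecewise linear interpolation, and let $\tau_r(s):=\tau(rs)/r$. Then $\tau_r\in\Psi_M$ for all $r>0$.

\begin{lemma}\label{lem:universal}
For all $n\geq1$ and $M\geq2$, there are $n$ such sequences for which every element of $\Psi_M^n$ is a limit point of $(\tau_r^1,\ldots,\tau_r^n)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $(\psi_j^1,\ldots,\psi_j^n)$, $j\geq 1$, run through a countable dense subset of $\Psi_M^n$, visiting each element infinitely often. Put $\ell_0:=0$, $r_j:=j(\ell_{j-1}+1)$ and $\ell_j:=jr_j$. In step $j$, we define all gaps with $[k,k+1]\subset[-\ell_j,\ell_j]$ that have not been defined before by
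\[
t^i_{k+1}-t^i_k:=\big\lfloor r_j\psi^i_j((k+1)/r_j)\big\rfloor-\big\lfloor r_j\psi^i_j(k/r_j)\big\rfloor\in\{1,\ldots,M\}.
\]
For $|k|\leq\ell_j$, we obtain $|t^i_k-r_j\psi^i_j(k/r_j)|\leq M(\ell_{j-1}+1)$. Therefore $|\tau^i_{r_j}-\psi^i_j|\leq2M/j$ on $[-j,j]$. The claim follows since the set of limit points is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be the staircase graph of the sequence given by Lemma~\ref{lem:universal} for $n=1$ and $M=2$. By Lemmas~\ref{lem:plan} and~\ref{lem:staircase}, we can apply Proposition~\ref{pro:blowup} with $\eta=1/6$. The resulting graph $H$ has bounded degree and satisfies \eqref{eq:W}.

The set $V\subset\Z^2$ contains the quadrant to the right of and below each of its points. So the volume bounds follow from \eqref{eq:dist} and the bound on the fibers.

Let $h(u):=a+k$ for $\pi u=(a,k)$. Then $\|\nabla h\|_\infty=1$, and $h$ is harmonic by \eqref{eq:balance} and \eqref{eq:lump}. Since $Q>0$, every vertex of $H$ has a neighbor where $h$ is larger by one and a neighbor where $h$ is smaller by one. This gives the two-sided paths.

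By \eqref{eq:dist}, the graphs $G$ and $H$ have the same asymptotic cones. We have $V=\Z^2\cap\Omega_\tau$, and each $\xi\in\Omega_\tau$ is within distance two of $(\lceil\xi_1\rceil,\lfloor\xi_2\rfloor)\in V$. As $d$ is the $\ell^1$ distance, $(V,d/r)$ is isometric to a $2/r$-dense subset of $\Omega_{\tau_r}$. Hence $(V,d/r_j,0)$ converges to $\Omega_\psi$ whenever $r_j\to\infty$ and $\tau_{r_j}\to\psi$. By compactness of $\Psi_2$, every asymptotic cone arises in this way. By Lemma~\ref{lem:universal}, every $\psi\in\Psi_2$ occurs.
\end{proof}

\section{Examples}

The staircase graphs belong to a general family of weighted graphs, which exists in every dimension and allows arbitrarily uneven grids.

\subsection{Non-uniform grids in convex regions}

We fix the following data.
\begin{itemize}
\item A non-empty open set $\Omega\subset\R^n$, $n\geq2$, given by finitely many inequalities $X_i-X_j<c_{ij}$ with $i\neq j$ and $c_{ij}\in\Z$.
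\item For each $i\leq n$, a sequence $(t^i_k)_{k\in\Z}$ with $t^i_0=0$ and gaps in $\{1,\ldots,M\}$.
\end{itemize}
For $x\in\Z^n$, let $C_x:=\prod_i[t^i_{x_i},t^i_{x_i+1}]$. The associated \emph{cell graph} has the vertex set $V:=\{x:C_x\cap\Omega\neq\emptyset\}$ and the weights
\[
m(x):=\operatorname{vol}_n(C_x\cap\Omega),\qquad w(x,y):=\operatorname{vol}_{n-1}(C_x\cap C_y\cap\Omega)\quad\mbox{for }x\neq y.
\]

\begin{theorem}\label{thm:cells}
Every cell graph has non-negative Ollivier curvature. Moreover, $d(x,y)=\|x-y\|_1$, and we have $q_{\min}>0$ and $\Deg_{\max}<\infty$.
\end{theorem}

\begin{proof}
Only lattice neighbors can be adjacent. Given $x,y\in V$, we join generic points of $C_x\cap\Omega$ and $C_y\cap\Omega$ by a segment. It stays in the open convex set $\Omega$ and crosses $\|x-y\|_1$ grid hyperplanes, one at a time. Each face that it crosses has positive weight. Thus $d(x,y)=\|x-y\|_1$.

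The hyperplanes $X_i\in\Z$ and $X_i-X_j\in\Z$ cut $\R^n$ into simplices of volume $1/n!$. Up to a null set, $C_x\cap\Omega$ is a union of such simplices, and the analogous statement holds for the faces. So
\[
1/n!\leq m(x)\leq M^n\qquad\mbox{and}\qquad 1/(n-1)!\leq w(x,y)\leq M^{n-1}\quad\mbox{for }x\sim y.
\]
This bounds $q_{\min}$ and $\Deg_{\max}$.

By Lemma~\ref{lem:plan}, it remains to check \eqref{eq:balance} and \eqref{eq:monotone}. The constant vector field $(1,\ldots,1)$ is tangent to $\partial\Omega$. The divergence theorem on $C_x\cap\Omega$ therefore gives \eqref{eq:balance}.

For \eqref{eq:monotone}, let $x$ and $y=x+e_i$ belong to $V$, and let $j\neq i$. The set $\Omega$ is closed under coordinatewise maximum and minimum. So $f=1_\Omega$ satisfies $f(X\vee Y)f(X\wedge Y)\geq f(X)f(Y)$. This inequality is preserved when variables are integrated out over intervals, see \cite{KR}. We integrate out all variables except $X_j$ and $X_i$ over the corresponding sides of $C_x$. The resulting function $g$ of $(X_j,X_i)$ satisfies
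\[
g(s,v)\,g(s',v')\geq g(s',v)\,g(s,v')\qquad\mbox{for }s\leq s'\mbox{ and }v\leq v'.
\]
We integrate $v$ and $v'$ over the $i$-th sides of $C_x$ and $C_y$, respectively. Let $I$ be the common $j$-th side of both boxes. Taking $s'=\max I$ and integrating $s$ over $I$ gives
\[
m(x)\,w(y,y+e_j)\geq w(x,x+e_j)\,m(y).
\]
Taking $s=\min I$ and integrating $s'$ over $I$ gives
\[
w(x,x-e_j)\,m(y)\geq m(x)\,w(y,y-e_j).
\]
These are the two inequalities in \eqref{eq:monotone}.
\end{proof}

Together with \cite[Theorem~2.1]{JMR}, this has the following consequence.

\begin{corollary}
On every cell graph, all bounded harmonic functions are constant.
\end{corollary}

\subsection{Ordered particles on the line}

Let $\Omega=\{X_1>\ldots>X_n\}$. If all gaps equal one, then the cell graph describes $n$ independent unlabelled walkers on $\Z$. This is one of the zero range processes considered in \cite{JMR}. In general, each particle has its own grid, and the same phenomenon as in Theorem~\ref{thm:main} appears.

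\begin{corollary}
For all $n\geq2$ and $M\geq2$, there is a weighted subgraph of $\Z^n$ with $\kappa\geq0$, and with $m$ and the edge weights bounded above and away from zero, whose asymptotic cones are exactly the spaces
\[
\{\xi\in\R^n:\psi_1(\xi_1)\geq\ldots\geq\psi_n(\xi_n)\},\qquad\psi_1,\ldots,\psi_n\in\Psi_M.
\]
\end{corollary}

\begin{proof}
We take the cell graph of $\Omega$ with the grids from Lemma~\ref{lem:universal}. The map $\tau=(\tau^1,\ldots,\tau^n)$ sends $x+[0,1]^n$ onto $C_x$. So $V$ is within Hausdorff distance $n$ of $\tau^{-1}(\Omega)$. Since $\Omega$ is invariant under scaling, $V/r$ is within distance $n/r$ of $\tau_r^{-1}(\Omega)$. Locally uniform convergence in $\Psi_M$ implies that of the inverse functions. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Failure of cone structure and splitting}

A \emph{similarity} is a bijection between metric spaces which multiplies all distances by a constant. A metric cone has a one-parameter group of self-similarities, given by its dilations. So does a product $\R\times Y$, for any product metric that is invariant under translation in the first factor. We show that the asymptotic cones from Theorem~\ref{thm:main} need not have any such group.

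\begin{theorem}
The graph $H$ from Theorem~\ref{thm:main} has uncountably many pairwise non-isometric asymptotic cones. One of its asymptotic cones has only finitely many self-similarities. In particular, this one is not a metric cone, and it does not split off a line.
\end{theorem}

\begin{proof}
We use the theorem of Mankiewicz \cite{Man}. It states that a surjective isometry between non-empty connected open subsets of real normed spaces extends to an affine isometry of the spaces. By invariance of domain, a similarity $\Omega_\psi\to\Omega_{\psi'}$ maps the interior onto the interior. So it has the form $\xi\mapsto\lambda A\xi+v$, where $\lambda>0$ and $A$ is a linear isometry of the $\ell^1$ plane, that is, a signed permutation matrix.

Such a map sends a line of slope $c$ to a line of slope $\pm c$ or $\pm1/c$. Hence the half-planes $\Omega_\psi$ with $\psi(s)=cs$ and $c\in[1,2]$ are pairwise non-isometric.

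Now let
\[
\psi(s):=\begin{cases}2s&:s\leq0,\\ 2s-s^2/2&:0\leq s\leq1,\\ s+1/2&:s\geq1.\end{cases}
\]
Then $\psi\in\Psi_2$. The boundary of $\Omega_\psi$ consists of two rays and a compact arc of a parabola. Every self-similarity preserves this arc. This forces $\lambda=1$, and it determines $v$ in terms of $A$. So there are at most eight self-similarities.
\end{proof}

\begin{remark}
The same conclusion holds for the staircase graph used in the proof of Theorem~\ref{thm:main}. This graph has at most four neighbors per vertex and the volume growth of $\Z^2$. It satisfies the hypotheses of \cite{JMR} with $\Deg_{\max}=4$ and $q_{\min}=1/2$.
\end{remark}

\end{document}
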